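\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs}
\usepackage[round]{natbib}

\declaretheorem{theorem}
\declaretheorem{lemma}
\declaretheorem{proposition}
\declaretheorem{corollary}
\declaretheorem[style=definition]{example}
\declaretheorem[style=definition]{remark}

\newcommand{\sd}{\ensuremath{\mathit{SD}}}
\newcommand{\ld}{\ensuremath{\mathit{LD}}}
\newcommand{\R}{\mathbb R}

\title{From Equal Treatment to Envy-Freeness:\\ Efficient Probabilistic Allocation with Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random allocation under ordinal preferences and feasibility constraints. The vigilant eating rule of Aziz and Brandl is constrained efficient and gives equivalent allotments to agents who share both their constraints and their preferences. We strengthen this guarantee from equal treatment to envy-freeness. For every polytope of feasible allocations and all weak preferences, some allocation is efficient with respect to lexicographic dominance and leaves no agent lexicographically envious of an agent with the same constraints. For stochastic dominance, we determine how much envy efficiency can force among $n$ agents with the same constraints: the optimal factor is $n-1$. The case $n=2$ answers a question of Kawase, Sumita, and Yokoi. We also show that the first result extends neither to all closed convex sets nor to unions of two polytopes, and that finding the allocation it provides is PPAD-complete.
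\end{abstract}

\section{Introduction}

Lotteries are a standard way of dividing indivisible objects fairly. When agents only rank the objects, the benchmark is the probabilistic serial rule of \citet{BM01}, under which all agents consume their favorite remaining objects at the same speed. Its outcome is efficient and envy-free with respect to stochastic dominance (\sd).

Most applications add constraints. Course schedules must avoid time conflicts, work shifts must respect rest periods, and some objects can only be handed out together. The \emph{vigilant eating rule (VER)} of \citet{AB22} accommodates any closed set $X$ of feasible random allocations. Its outcome is efficient within $X$, even with respect to lexicographic dominance (\ld). For convex $X$, it also treats two agents equally whenever they have the same preferences and are \emph{interchangeable}, meaning that swapping their allotments preserves feasibility.

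This fairness guarantee is much weaker than that of the probabilistic serial rule, since it is silent as soon as two agents disagree about a single pair of objects. In fact, VER may give an agent an allotment that is strictly stochastically dominated by that of an interchangeable agent (Example~\ref{ex:ver}). On the other hand, \citet{KSY23} showed that \sd-efficiency and \sd-envy-freeness can be incompatible for three interchangeable agents. We ask how much envy-freeness can be combined with constrained efficiency.

\paragraph{Contributions}
Our main result is that every polytope $X$ contains a constrained \ld-efficient allocation that is \ld-envy-free among interchangeable agents (Theorem~\ref{thm:main}). We thus retain the efficiency of VER and replace equal treatment of equals by a stronger condition that applies whatever the agents' preferences are. The same allocation is \sd-envy-free among agents who are constrained only through their joint consumption, which is the guarantee of \citet{Shen20}.

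For stochastic dominance, we show that some constrained \sd-efficient allocation gives each agent an allotment that weakly dominates the average allotment of the agents interchangeable with her (Theorem~\ref{thm:sd}). This bounds envy among $n$ agents by a factor of $n-1$, and no smaller factor is possible (Proposition~\ref{prop:tight}). For two agents it gives exact \sd-envy-freeness, which settles the case left open by \citet{KSY23}.

Unlike VER, Theorem~\ref{thm:main} requires a polytope and does not come with a polynomial-time algorithm. Both limitations are inherent, even for \sd-efficiency and weak \sd-envy-freeness. These two properties can be incompatible on a closed convex set and on a union of two polytopes (Proposition~\ref{prop:domain}), and on polytopes achieving them is PPAD-hard. The problem of finding the allocation of Theorem~\ref{thm:main} is PPAD-complete (Theorem~\ref{thm:ppad}). Table~\ref{tab:summary} compares our guarantees with earlier ones.

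\begin{table}[tb]
\centering\small
\begin{tabular}{lll}
\toprule
Result & Efficiency & Fairness among interchangeable agents\\
\midrule
\citet{AB22} & \ld & equal treatment of equals\\
\citet{Shen20} & \sd & \sd-envy-freeness, only for agents of the same type\\
\citet{CT21} & \sd & no envy for one utility function per agent\\
Theorem~\ref{thm:main} & \ld & \ld-envy-freeness, and all of the above\\
Theorem~\ref{thm:sd} & \sd & \sd-envy-freeness up to the optimal factor $n-1$\\
\bottomrule
\end{tabular}
\caption{Existence results for polytopes. Types are explained in Section~\ref{sec:related}. The third row assumes that all agents are interchangeable; this ordinal consequence was noted by \citet{KSY23}.}
\label{tab:summary}
\end{table}

\section{Related Work}\label{sec:related}

\paragraph{Ordinal preferences}
\citet{BCKM13}, \citet{Balb22}, and \citet{AB22} adapt the probabilistic serial rule to various classes of constraints. Eating rules tend to remain envy-free when the constraints concern only aggregate consumption; see \citet{Nguy26} for a recent example. For unit demand and arbitrary linear constraints, \citet{Shen20} obtains \sd-efficiency and \sd-envy-freeness among agents of the same \emph{type}, that is, agents whose variables have identical coefficients in each additional constraint. This is considerably more demanding than interchangeability. If every student may take at most half a unit of morning classes, then all students are interchangeable, but no two have the same type. Lexicographic efficiency and envy-freeness in the absence of such constraints are studied by \citet{SV15}.

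Closest to our work is that of \citet{KSY23}, where each agent has a hereditary family of feasible bundles. They consider sixteen settings and decide for fifteen of them whether an \sd-efficient and \sd-envy-free lottery always exists. The remaining one has two agents with identical constraints and arbitrary strict preferences.

\paragraph{Cardinal preferences}
\citet{CT21} prove that expected utility maximizers admit a Pareto efficient and envy-free lottery over any finite set of allocations that is closed under swaps. \citet{CHR23} place the corresponding search problem in PPAD, and \citet{TV24} show that it is PPAD-hard already for matching markets. \citet{Vaka26} obtains weak Pareto efficiency and envy-freeness for compact sets of allocations, and \citet{BBR26} treat the assignment problem for convex preferences that may violate independence. All of these results concern continuous preferences, and lexicographic dominance is not continuous.

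We take two ideas from this literature. One is to search for welfare weights by a fixed-point argument, as \citet{CT21} and \citet{CHR23} do. The other is to permute allotments along a cycle of envy, which goes back to \citet{Vari74}. Our addition is a way to make these arguments exact for lexicographic preferences.

\section{The Model}

We use the model of \citet{AB22}. There are a set $N$ of $n$ agents and a finite set $O$ of objects. Agent $i$ has a complete and transitive preference relation $\succsim_i$ over $O$ with $m_i$ indifference classes. For $1\le k\le m_i$, let $T_i^k$ be the union of her $k$ best classes, and let $T_i(o)=\{o'\in O\colon o'\succsim_i o\}$.

An \emph{allocation} is a matrix $p\in\R_+^{N\times O}$ with column sums at most $1$.\footnote{We allow objects to remain partly unallocated, but nothing depends on this. The allocations in our counterexamples can be made complete by adding an agent who is indifferent between all objects and receives what is left. Her total is constant in each of them, so she does not affect efficiency.} Its row $p(i)$ is the \emph{allotment} of agent $i$. For $x\in\R^O$ and $T\subseteq O$, we write $x(T)=\sum_{o\in T}x(o)$ and $p(i,T)=p(i)(T)$. Allotments are compared in two ways:
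\begin{align*}
x\succsim_i^{\sd}y &\quad\text{if $x(T_i^k)\ge y(T_i^k)$ for all $k$,}\\
x\succsim_i^{\ld}y &\quad\text{if $(x(T_i^k))_k$ is lexicographically at least $(y(T_i^k))_k$.}
\end{align*}

Let $X$ be a non-empty set of feasible allocations. An allocation $p\in X$ is \emph{constrained \sd-efficient} if no $q\in X$ satisfies $q(i)\succsim_i^{\sd}p(i)$ for all $i$ with at least one strict preference. It is \emph{\sd-envy-free} within $C\subseteq N$ if $p(i)\succsim_i^{\sd}p(j)$ for all $i,j\in C$. Constrained \ld-efficiency and \ld-envy-freeness are defined in the same way. Finally, $p$ is \emph{weakly \sd-envy-free} within $C$ if $p(j)\succ_i^{\sd}p(i)$ holds for no $i,j\in C$. We omit $C$ when $C=N$.

Constrained \ld-efficiency implies constrained \sd-efficiency. Moreover, \sd-envy-freeness implies \ld-envy-freeness, which implies weak \sd-envy-freeness. If two agents with the same preferences do not \ld-envy each other, they receive the same amount of each indifference class. Hence \ld-envy-freeness also implies equal treatment of equals.

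Agents $i$ and $j$ are \emph{interchangeable} if $X$ is closed under swapping rows $i$ and $j$. This is the symmetry condition of \citeauthor{AB22}. It defines an equivalence relation, whose classes we call \emph{groups}. The set $X$ is invariant under every permutation of allotments within a group. A group $C$ is \emph{pooled} if the following hold for all $p\in X$ and all distinct $i,j\in C$.
\begin{enumerate}
\item[(i)] $p(i,O)=p(j,O)$.
\item[(ii)] For all $o,o'\in O$ and $0\le t\le\min\{p(j,o),p(i,o')\}$, the allocation remains in $X$ if $j$ gives $t$ units of $o$ to $i$ in return for $t$ units of $o'$.
\end{enumerate}
By invariance, it suffices that these conditions hold for one pair in $C$. In particular, two agents of the same type in the sense of \citet{Shen20} belong to a common pooled group.

A \emph{polytope} is the convex hull of a non-empty finite set. Finitely many linear constraints on random allocations give a polytope, and so do arbitrary constraints on the deterministic allocations that a lottery may use.

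\section{Efficient and Envy-Free Allocations}\label{sec:exist}

Eating at equal speeds equalizes the amounts that agents receive of their own favorite objects. Under constraints, this can create envy that is easy to avoid.

\begin{example}\label{ex:ver}
One of two agents must receive the package $\{a,b\}$ and the other the package $\{c,d\}$. The preferences are
\[
a\sim_1 b\sim_1 c\succ_1 d \qquad\text{and}\qquad a\succ_2 b\sim_2 c\sim_2 d.
\]
If agent 1 gets $\{a,b\}$ with probability $s$, the agents receive $1+s$ and $1-s$ units of their best classes. The first round of VER maximizes the smaller of these amounts, which forces $s=0$. Agent 1 then strictly \sd-prefers the allotment of agent 2. By contrast, $s=\frac12$ is constrained \ld-efficient and \sd-envy-free.
\end{example}

\subsection{Complaints and Welfare Weights}

One might try to apply the theorem of \citet{CT21} to the utility functions $\sum_k\varepsilon^k x(T_i^k)$. For fixed $\varepsilon>0$, however, a slight envy in the best class can be offset by an advantage in the second class. Taking a limit does not help, because the set of \ld-envy-free allocations is not closed. A slight advantage in the best class may vanish in the limit and uncover envy in the second class.

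We therefore let an agent file a separate complaint for each of her classes, and we let complaints raise welfare weights. The main tool is an abstract lemma. Let $X$ be a polytope and $H$ a non-empty finite set of \emph{claimants}. Claimant $h$ ranks the points of $X$ lexicographically by linear functions $f_{h1},\dots,f_{hm_h}$. A point is \emph{undominated} if it is Pareto efficient in $X$ for these rankings.

Let $A=\{(h,k)\colon h\in H,\ 1\le k\le m_h\}$. A \emph{cut} is a non-empty set $U\subseteq A$ such that $(h,k)\in U$ implies $(h,l)\in U$ for $1\le l<k$. The \emph{tips} of $U$ are the pairs $(h,k)\in U$ with $(h,k+1)\notin U$. The gain and the loss of $U$ in a direction $d$ are
\[
G_U(d)=\sum_{a\in U}f_a(d)^+\qquad\text{and}\qquad L_U(d)=\sum_{a\in U}f_a(d)^-,
\]
where $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$.

Below, $c_a(p)>0$ means that $a$ complains about $p$. The lemma says that all complaints can be removed at once if every cut whose tips complain can gain much more than it loses. Its proof constructs weights with a large gap. Only the cut above the gap matters to a welfare maximizer, so this cut cannot have such an improvement. Complete proofs of all results are given in the appendix.

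\begin{restatable}{lemma}{keylemma}\label{lem:key}
There is a number $M\ge1$, depending only on $X$ and $(f_a)_{a\in A}$, with the following property. Let $c_a\colon X\to\R$, $a\in A$, be continuous functions such that
\begin{enumerate}
\item[\textup{(R)}] whenever $p\in X$ and $U$ is a cut with $c_a(p)>0$ for all tips $a$ of $U$, some $q\in X$ satisfies $G_U(q-p)>M\cdot L_U(q-p)$.
\end{enumerate}
Then there is an undominated $p\in X$ with $c_a(p)\le0$ for all $a\in A$.
\end{restatable}

\subsection{Lexicographic Envy-Freeness}

Since $M$ is fixed before the complaints are chosen, we can use it to define them. Agent $i$ complains at level $k$ if there is an agent $j$ in her group for whom $x=p(j)-p(i)$ satisfies
\[
x(T_i^k)>M\sum_{l<k}|x(T_i^l)|.
\]
This is an open condition, and it holds whenever $i$ has lexicographic envy that first appears at level $k$. It may also hold when $i$ has no envy, because she has a tiny advantage at an earlier level. In that case, she loses so little from taking the allotment of $j$ that passing allotments along a cycle of complaints still verifies (R). In pooled groups we use a different complaint, which bilateral trades can resolve.

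\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every polytope $X$ of allocations and every preference profile, there is a constrained \ld-efficient allocation that is \ld-envy-free within every group and \sd-envy-free within every pooled group.
\end{restatable}

\begin{remark}
The complaints in pooled groups are violations of \emph{ordinal fairness}, which \citet{HHKKU14} introduced to characterize the probabilistic serial rule. If $X$ consists of all bistochastic matrices and preferences are strict, the allocation constructed in our proof is therefore the probabilistic serial allocation.
\end{remark}

\subsection{Envy Under Stochastic Dominance}

For stochastic dominance, an agent may envy different agents at different levels, and no permutation of allotments needs to help her at all of these levels. Averaging does help her wherever she is below the average of her group. Applying Lemma~\ref{lem:key} with one claimant for each agent and level gives our second result.

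\begin{restatable}{theorem}{sdthm}\label{thm:sd}
For every polytope $X$ of allocations and every preference profile, there is a constrained \sd-efficient allocation $p$ such that
\[
p(i)\succsim_i^{\sd}\frac1{|C|}\sum_{j\in C}p(j)
\]
for every group $C$ and all $i\in C$. In particular, $p(j,T_i^k)\le(|C|-1)\,p(i,T_i^k)$ for all distinct $i,j\in C$ and all $k$.
\end{restatable}

Suppose that two agents have the same family of feasible bundles. The lotteries over pairs of disjoint feasible bundles induce a polytope in which the agents are interchangeable. For identical constraints, the efficiency and envy notions of \citet{KSY23} coincide with ours. Theorem~\ref{thm:sd} thus completes their classification.

\begin{corollary}
Two agents with identical constraints always have an \sd-efficient and \sd-envy-free lottery.
\end{corollary}

\section{Limits of Envy-Freeness Under Constraints}\label{sec:limits}

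One could hope for a stronger envy guarantee, a larger class of feasible sets, or a polynomial-time algorithm. We consider each possibility.

\subsection{Stronger Notions of Envy-Freeness}

The factor in Theorem~\ref{thm:sd} is optimal for every number of agents. In our construction, efficiency forces one agent to spread her probability over $n-1$ objects, while each other agent holds nearly the full amount of one of them.

\begin{restatable}{proposition}{tightprop}\label{prop:tight}
For all $n\ge2$ and $\beta<n-1$, there are a polytope with $n$ interchangeable agents and a preference profile such that every constrained \sd-efficient allocation $p$ satisfies $p(j,T_1^k)>\beta\,p(1,T_1^k)$ for some $j\ne1$ and some $k$.
\end{restatable}

\begin{remark}\label{rem:merge}
Theorems~\ref{thm:main} and~\ref{thm:sd} cannot be merged. For $n\ge3$, the proof of Proposition~\ref{prop:tight} shows that no finite factor can be guaranteed if \ld-envy-freeness is required as well. Nor can Theorem~\ref{thm:sd} be strengthened to \ld-efficiency. Let two agents share the packages $\{a\}$ and $\{b,c\}$, with $a\succ_1b\succ_1c$ and $b\succ_2c\succ_2a$. The only constrained \ld-efficient allocation gives $\{a\}$ to agent 1, and her total is then below the average.
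\end{remark}

\subsection{More General Feasible Sets}

VER is constrained efficient and treats equals equally on every closed symmetric set that contains the segment between each allocation and each of its swaps. Envy-freeness cannot be guaranteed on this domain, or even on its convex part.

\begin{restatable}{proposition}{domainprop}\label{prop:domain}
In each of the following cases, there may be no allocation that is constrained \sd-efficient and weakly \sd-envy-free, even if all agents are interchangeable and have only two indifference classes.
\begin{enumerate}
\item[\textup{(a)}] There are three agents, and $X$ is closed and convex.
\item[\textup{(b)}] There are two agents, and $X$ is the union of two segments, each of which joins an allocation to its swap.
\end{enumerate}
\end{restatable}

The example for (a) also shows that weak Pareto efficiency cannot be replaced by Pareto efficiency in the existence theorem of \citet{Vaka26}, even for expected utility preferences.

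\subsection{Computational Complexity}

Linear constraints allow ordinal preferences to simulate arbitrary utility functions, so hardness carries over from cardinal matching markets. For the matching upper bound, we use that the map in the proof of Theorem~\ref{thm:main} is piecewise linear.

\begin{restatable}{theorem}{ppadthm}\label{thm:ppad}
Given a preference profile and a polytope $X$ described by rational linear inequalities, finding an allocation as in Theorem~\ref{thm:main} is PPAD-complete. Finding a constrained \sd-efficient and weakly \sd-envy-free allocation is already PPAD-hard when all agents are interchangeable and have two indifference classes.
\end{restatable}

\section{Extension Beyond Ordinal Preferences}\label{sec:ext}

Outside of pooled groups, the proof of Theorem~\ref{thm:main} only uses that $x(T_i^k)$ is linear in $x$. Let $B$ be a finite set of personal outcomes, such as bundles or schedules, and let $X\subseteq\R^{N\times B}$. Define groups as before.

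\begin{restatable}{theorem}{extthm}\label{thm:ext}
Suppose that $X$ is a polytope and that each agent ranks her allotments lexicographically by a finite list of linear functions. Then some Pareto efficient point of $X$ is envy-free within every group.
\end{restatable}

Every complete and transitive preference over lotteries on $B$ that satisfies the independence axiom has this form \citep{Haus54}. Theorem~\ref{thm:ext} therefore removes the continuity axiom from the theorem of \citet{CT21}, which corresponds to lists of length one.

\appendix
\section*{APPENDIX}

\section{Proofs From Sections~\ref{sec:exist} and~\ref{sec:ext}}

\keylemma*
\begin{proof}
We first choose $M$, then construct a fixed point, and finally verify its two properties.

\emph{Step 1: the constant.}
For $p\in X$, let $\Gamma(p)=\{t(q-p)\colon t\ge0,\ q\in X\}$. Since $X$ is a polytope, these cones are polyhedral and only finitely many of them are distinct. For each of them and each $\sigma\in\{-1,1\}^A$, fix a finite set that generates the polyhedral cone
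\[
\{d\in\Gamma(p)\colon\sigma_af_a(d)\ge0\text{ for all }a\in A\}.
\]
Let $\mathcal G$ be the union of these sets. Every $d\in\Gamma(p)$ lies in one of the displayed cones, and no $f_a$ changes sign on that cone. Hence we can write $d=\sum_rt_rg_r$ with $t_r>0$ and $g_r\in\mathcal G\cap\Gamma(p)$ so that
\begin{equation}\label{eq:conformal}
f_a(d)^+=\sum_rt_rf_a(g_r)^+\quad\text{and}\quad f_a(d)^-=\sum_rt_rf_a(g_r)^-\qquad\text{for all }a\in A.
\end{equation}
As $\mathcal G$ is finite, there is $\kappa\ge1$ with $|f_a(g)|\le\kappa|f_b(g)|$ for all $g\in\mathcal G$ and $a,b\in A$ such that $f_b(g)\ne0$. Let $D=|A|$ and $M=\kappa D$.

\emph{Step 2: the fixed point.}
Let $\varepsilon=1/(2M)$ and $\theta_r=\varepsilon^{rD}/D$ for $r=0,\dots,D$. Let $\Delta$ be the set of probability vectors on $A$. For $\lambda\in\Delta$, define
\[
\mu_{hk}=\sum_{l\ge k}\lambda_{hl},\qquad w_{hk}=\varepsilon^k(\theta_D+\mu_{hk}),\qquad F_\lambda=\sum_{a\in A}w_af_a.
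\]
All weights are positive, and $w_{h,k+1}\le\varepsilon w_{hk}$. Identify $F_\lambda$ with its vector of coefficients, let $c(p)=(c_a(p))_{a\in A}$, and write $\Pi_Y$ for the Euclidean projection onto a closed convex set $Y$. The map
\begin{equation}\label{eq:phi}
\Phi(p,\lambda)=\bigl(\Pi_X(p+F_\lambda),\ \Pi_\Delta(\lambda+c(p))\bigr)
\end{equation}
is continuous on $X\times\Delta$, so it has a fixed point $(p,\lambda)$ by Brouwer's theorem. For $y\in Y$, we have $\Pi_Y(y+v)=y$ if and only if $y$ maximizes $\langle v,\cdot\rangle$ over $Y$. Thus $p$ maximizes $F_\lambda$ over $X$, and $\lambda_a>0$ only if $c_a(p)=\max_bc_b(p)$.

We claim that for all $g\in\mathcal G\cap\Gamma(p)$ and $a\in A$,
\begin{equation}\label{eq:offset}
f_a(g)>0\quad\text{implies}\quad f_b(g)<0\text{ and }w_b\ge w_a/M\text{ for some }b\in A.
\end{equation}
Indeed, the optimality of $p$ gives
\[
0\ge F_\lambda(g)\ge w_af_a(g)-\kappa f_a(g)\sum_{b\colon f_b(g)<0}w_b.
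\]
So the last sum is at least $w_a/\kappa$, and it has at most $D$ terms.

\emph{Step 3: $p$ is undominated.}
Suppose that $q\in X$ dominates $p$, and let $d=q-p$. Call $(h,k)$ \emph{leading} if $k$ is the least index with $f_{hk}(d)\ne0$. A leading pair exists, and $f_a(d)>0$ for every leading $a$. Choose a leading pair $a$ of largest weight. By \eqref{eq:conformal}, some $g$ in the decomposition of $d$ has $f_a(g)>0$. By \eqref{eq:offset}, some $b=(h,l)$ has $f_b(g)<0$ and $w_b\ge w_a/M$. Using \eqref{eq:conformal} again, we get $f_b(d)<0$. Therefore $h$ has a leading pair $(h,k)$ with $k<l$, and
\[
w_b\le\varepsilon w_{hk}\le\varepsilon w_a<w_a/M,
\]
a contradiction.

\emph{Step 4: there is no complaint.}
Suppose that $\max_ac_a(p)>0$. Then $c_a(p)>0$ whenever $\lambda_a>0$. At least one of the $D$ numbers $\mu_a$ is at least $1/D=\theta_0$. Hence one of the $D$ disjoint intervals $[\theta_{r+1},\theta_r)$, $0\le r<D$, contains none of them. Fix such an $r$, and let
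\[
U=\{a\in A\colon\mu_a\ge\theta_r\}.
\]
This set is non-empty, and it is a cut because $\mu_{hk}$ is non-increasing in $k$. Every tip $(h,k)$ satisfies $\lambda_{hk}=\mu_{hk}-\mu_{h,k+1}>0$, where $\mu_{h,m_h+1}=0$. So $c_a(p)>0$ for all tips $a$.

For $a\in U$ and $b\notin U$, we have
\[
w_a\ge\varepsilon^D\theta_r=\theta_{r+1}\qquad\text{and}\qquad w_b<\varepsilon(\theta_D+\theta_{r+1})\le\theta_{r+1}/M,
\]
so that $w_b<w_a/M$. Now let $g\in\mathcal G\cap\Gamma(p)$ with $G_U(g)>0$. Apply \eqref{eq:offset} to some $a\in U$ with $f_a(g)>0$. The resulting $b$ must lie in $U$, and therefore
\[
G_U(g)\le D\kappa|f_b(g)|\le M\cdot L_U(g).
\]
The inequality $G_U(g)\le M\cdot L_U(g)$ also holds if $G_U(g)=0$. By \eqref{eq:conformal}, it extends to all directions in $\Gamma(p)$. This contradicts (R).
\end{proof}

\mainthm*
\begin{proof}
Take the agents as claimants and let $f_{ik}(p)=p(i,T_i^k)$. Undominated points are then exactly the constrained \ld-efficient allocations. Let $M$ be given by Lemma~\ref{lem:key}. If the group $C$ of agent $i$ is not pooled, define
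\begin{equation}\label{eq:c1}
c_{ik}(p)=\max_{j\in C}\Bigl(p(j,T_i^k)-p(i,T_i^k)-M\sum_{l<k}\bigl|p(j,T_i^l)-p(i,T_i^l)\bigr|\Bigr).
\end{equation}
If it is pooled, define
\begin{equation}\label{eq:c2}
c_{ik}(p)=\max_{j\in C,\ o\in T_i^k}\min\bigl\{p(j,o),\ p(j,T_j(o))-p(i,T_i^k)\bigr\}.
\end{equation}
These functions are continuous.

To verify (R), let $p\in X$ and let $U$ be a cut with $c_a(p)>0$ for all tips $a$. Let $k_i$ be the level of the tip of agent $i$, with $k_i=0$ if she has none. Choose a group $C$ for which $P=\{i\in C\colon k_i>0\}$ is non-empty. We only change allotments in $C$.

First, suppose that $C$ is not pooled. For $i\in P$, let $\tau(i)$ attain the maximum in \eqref{eq:c1} for $k=k_i$. The maximum is positive, so $\tau(i)\ne i$. Start from some $i_1\in P$ and apply $\tau$ until an agent repeats or an agent $j\notin P$ is reached. In the latter case, set $\tau(j)=i_1$. Either way we obtain a cycle $Z\subseteq C$ of $\tau$ that meets $P$. Let $q(i)=p(\tau(i))$ for $i\in Z$ and $q(i)=p(i)$ otherwise. Then $q\in X$. With $x_i=q(i)-p(i)$,
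\[
G_U(q-p)\ge\sum_{i\in Z\cap P}x_i(T_i^{k_i})>M\sum_{i\in Z\cap P}\sum_{l<k_i}|x_i(T_i^l)|\ge M\cdot L_U(q-p).
\]
The last inequality holds because $x_i(T_i^{k_i})>0$ for $i\in Z\cap P$ and agents in $Z\setminus P$ have no pairs in $U$.

Second, suppose that $C$ is pooled. Choose $i\in P$ for which $p(i,T_i^{k_i})$ is largest. By \eqref{eq:c2}, there are $j\in C$ and $o\in T_i^{k_i}$ with
\[
p(j,o)>0\qquad\text{and}\qquad p(j,T_j(o))>p(i,T_i^{k_i}).
\]
Since $T_i(o)\subseteq T_i^{k_i}$, we have $j\ne i$. If $j\in P$, then $p(j,T_j^{k_j})\le p(i,T_i^{k_i})<p(j,T_j(o))$, and so $o\notin T_j^{k_j}$. Moreover, $p(i,T_i^{k_i})<p(j,O)=p(i,O)$, so $p(i,o')>0$ for some $o'\notin T_i^{k_i}$. Let $q\in X$ result from $j$ giving a small positive amount of $o$ to $i$ in return for the same amount of $o'$. Then $f_{ik_i}$ increases and no $f_a$ with $a\in U$ decreases. Hence $G_U(q-p)>0=L_U(q-p)$, which completes the proof of (R).

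Lemma~\ref{lem:key} now gives a constrained \ld-efficient allocation $p$ with $c_{ik}(p)\le0$ for all $i$ and $k$. Let $i$ and $j$ belong to the same group. Suppose that the group is not pooled and $p(j)\succ_i^{\ld}p(i)$. For the least $k$ with $p(j,T_i^k)\ne p(i,T_i^k)$, the term for $j$ in \eqref{eq:c1} is positive, a contradiction.

If the group is pooled, consider any $k$ with $p(j,T_i^k)>0$. Among the objects in $T_i^k$ of which $j$ holds a positive amount, let $o$ be one that $j$ likes least. Then
\[
p(j,T_i^k)\le p(j,T_j(o))\le p(i,T_i^k),
\]
where the second inequality follows from $c_{ik}(p)\le0$. Thus $p(i)\succsim_i^{\sd}p(j)$, and so also $p(i)\succsim_i^{\ld}p(j)$.
\end{proof}

\sdthm*
\begin{proof}
Let each pair $(i,k)$ be a separate claimant with the single function $p\mapsto p(i,T_i^k)$. Undominated points are now the constrained \sd-efficient allocations, and every element of a cut is a tip. For $p\in X$, let $\bar p$ give each agent the average allotment of her group. Since $\bar p$ is the average of all within-group permutations of $p$, it lies in $X$.

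Give claimant $(i,k)$ the complaint function $\bar p(i,T_i^k)-p(i,T_i^k)$. If all elements of a cut $U$ complain, then $G_U(\bar p-p)>0=L_U(\bar p-p)$, so (R) holds. Lemma~\ref{lem:key} yields the first claim. It can be rewritten as
\[
\sum_{j\in C\setminus\{i\}}p(j,T_i^k)\le(|C|-1)\,p(i,T_i^k),
\]
and the second claim follows because all summands are non-negative.
\end{proof}

\extthm*
\begin{proof}
Let $u_{i1},\dots,u_{im_i}$ be the list of agent $i$. In the proof of Theorem~\ref{thm:main}, replace each expression $x(T_i^k)$ by $u_{ik}(x)$, and use the complaints \eqref{eq:c1} for every group. The cycle argument for (R) and the deduction of envy-freeness from $c_{ik}(p)\le0$ use only linearity and the invariance of $X$ within groups, so they apply unchanged.
\end{proof}

\section{Proofs From Section~\ref{sec:limits}}

We repeatedly use the following observation. If an efficient point of a convex set is written as a convex combination with positive coefficients, then no term of the combination is dominated, and neither is any mixture of its terms. Otherwise, we could replace a small multiple of that term or mixture by the point dominating it.

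\tightprop*
\begin{proof}
The objects are $z_2,\dots,z_n$, $o_2,\dots,o_n$, and a dummy. Agent 1 has $z_2\succ_1\dots\succ_1z_n$, followed by one class containing all other objects. Each agent $j\ge2$ ranks $o_j$ first and is indifferent between all other objects.

Fix $\eta\in(0,1)$ and let $s_j=\eta^{n-j}/(2n)$. For $j=2,\dots,n$, let the allotment $x^j$ contain $s_j$ units of $z_j$, and let $y^j$ contain $(1-\eta)s_j$ units of $z_j$ and $1/(2n)$ units of $o_j$. Fill up each of these allotments with the dummy to a total of $1/n$. For $r=2,\dots,n$, let $p^r$ be the allocation with rows $x^r,y^2,\dots,y^n$. Let $X$ be the convex hull of all row permutations of $p^2,\dots,p^n$.

Consider a row permutation of $p^r$ other than $p^r$ itself. If agent 1 receives $x^r$, then some agent $j\ge2$ receives none of $o_j$, and $p^r$ \sd-dominates the allocation. If agent 1 receives $y^j$, then $p^j$ \sd-dominates it. Every constrained \sd-efficient allocation is therefore a convex combination $p=\sum_{r=2}^nt_rp^r$. For $j\ge2$ and $T=\{z_2,\dots,z_j\}=T_1^{j-1}$, we have
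\begin{equation}\label{eq:ratio}
p(j,T)=(1-\eta)s_j\qquad\text{and}\qquad p(1,T)=\sum_{r=2}^jt_rs_r\le(t_j+\eta)s_j.
\end{equation}
Some $j$ has $t_j\le1/(n-1)$. It remains to choose $\eta$ so small that $(1-\eta)/(\frac1{n-1}+\eta)>\beta$.

For the claim in Remark~\ref{rem:merge}, let $n\ge3$ and suppose also that $p(1)\succsim_1^{\ld}p(2)$. Comparing the amounts of $z_2$ gives $t_2\ge1-\eta$, and so $t_3\le\eta$. By \eqref{eq:ratio} with $j=3$, the factor is then at least $(1-\eta)/(2\eta)$, which is unbounded as $\eta\to0$.
\end{proof}

The remaining proofs encode cardinal values by constraints. Fix $K>0$, and take objects $o_i$ and $o_i'$ for each $i\in N$. Agent $i$ ranks $o_i$ first and is indifferent between all other objects. For a matrix $v\in[-K,K]^{N\times N}$, define the allocation $p_v$ by
\begin{equation}\label{eq:encode}
p_v(j,o_i)=\frac{K+v_{ij}}{2Kn}\qquad\text{and}\qquad p_v(j,o_i')=\frac{K-v_{ij}}{2Kn}.
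\end{equation}
The map $v\mapsto p_v$ is affine, and permuting the columns of $v$ permutes the allotments. Every allotment has total $1$, so agent $i$ evaluates the allotment of $j$ by $v_{ij}$ alone. Let $V$ be a set of such matrices and $X=\{p_v\colon v\in V\}$. Then $p_v$ is constrained \sd-efficient if and only if the diagonal of $v$ is Pareto efficient among the diagonals of matrices in $V$. It is weakly \sd-envy-free if and only if $e_{ij}(v)=v_{ij}-v_{ii}\le0$ for all $i,j$.

\domainprop*
\begin{proof}
We use the encoding \eqref{eq:encode} with $K=6$.

(a) Let $V$ be the convex hull of all column permutations of the matrices
\[
R=\begin{pmatrix}0&1&0\\-4&0&-1\\-4&-4&1\end{pmatrix}
\qquad\text{and}\qquad
Q_t=\begin{pmatrix}t&t&2t\\-t^2&-t^2&-t^2/2\\-4&-4&0\end{pmatrix},\quad t\in[0,1].
\]
As the convex hull of a compact set, $V$ is compact. Write $R^{abc}$ for the matrix consisting of columns $a,b,c$ of $R$ in this order. The first two columns of $Q_t$ are equal, so its column permutations are $Q_t^1,Q_t^2,Q_t^3$, where the superscript is the new position of the third column. Their diagonals are $(2t,-t^2,-4)$, $(t,-t^2/2,-4)$, and $(t,-t^2,0)$.

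Let $v\in V$ be efficient, and write it as a finite convex combination of these matrices with positive coefficients. The following matrices are dominated and cannot occur.
\begin{itemize}
\item $R^{132}$, $R^{312}$, $R^{321}$, and all $Q_0^i$ have non-positive diagonals. They are dominated by $R$, whose diagonal is $(0,0,1)$.
\item $R^{231}$ has diagonal $(1,-1,-4)$. It is dominated by $Q_{1/2}^1$, whose diagonal is $(1,-\frac14,-4)$.
\item $Q_t^2$ with $t>0$ is dominated by $Q_{t/2}^1$, whose diagonal is $(t,-t^2/4,-4)$.
\end{itemize}
This leaves the matrices in the following table, where $t>0$.
\[
\begin{array}{c|cccc}
 & R & R^{213} & Q_t^1 & Q_t^3\\ \hline
e_{12} & 1 & -1 & -t & 0\\
e_{21} & -4 & 4 & t^2/2 & 0\\
e_{23} & -1 & 3 & 0 & t^2/2
\end{array}
\]
If $R$ does not occur, then $e_{21}(v)+e_{23}(v)>0$. If $R$ occurs, then no $Q_t^1$ occurs. Indeed, $\frac45R+\frac15Q_t^1$ has diagonal $(2t/5,-t^2/5,0)$ and is dominated by $Q_{2t/5}^3$, whose diagonal is $(2t/5,-4t^2/25,0)$. The table then gives $2e_{12}(v)+e_{23}(v)>0$. In both cases, some $e_{ij}(v)$ is positive.

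(b) Let
\[
S=\begin{pmatrix}6&0\\5&3\end{pmatrix}\qquad\text{and}\qquad S'=\begin{pmatrix}5&3\\6&0\end{pmatrix},
\]
and let $V$ be the union of the two segments that join each matrix to its column swap. In both matrices, both agents strictly prefer the first column. Hence only the midpoints of the segments are envy-free. Their diagonals are $(3,4)$ and $(4,3)$. The first is dominated by the column swap of $S'$, with diagonal $(3,6)$. The second is dominated by $S$, with diagonal $(6,3)$.
\end{proof}

\ppadthm*
\begin{proof}
\emph{Hardness.}
\citet{TV24} prove that the following problem is PPAD-hard: given $n$ agents, $n$ goods, and non-negative rational utilities $u_{ig}$, find a bistochastic matrix $y$ that is envy-free and Pareto efficient among bistochastic matrices. Let $K\ge1$ bound the utilities, and put $v(y)_{ij}=\sum_gu_{ig}y_{jg}$. Add the goods to the objects in \eqref{eq:encode}, placing them in the lower class of every agent. Let $X$ consist of the allocations $(p_{v(y)},y)$ with $y$ bistochastic. This polytope has a description of polynomial size, all agents are interchangeable, and every allotment has total $2$. If an allocation in $X$ is constrained \sd-efficient and weakly \sd-envy-free, its component $y$ solves the given instance.

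\emph{Recognizing solutions.}
The groups can be computed by linear programming, since it suffices to check each inequality describing $X$ on the image of $X$ under each swap. Conditions (i) and (ii) for pooled groups are checked in the same way, with $t$ as an additional variable. Envy-freeness is checked directly.

To test whether $p\in X$ is constrained \ld-efficient, start with $k_i=1$ for all $i$. Let $Y$ be the set of $q\in X$ such that, for all $i$, we have $q(i,T_i^l)=p(i,T_i^l)$ for $l<k_i$, and $q(i,T_i^{k_i})\ge p(i,T_i^{k_i})$ if $k_i\le m_i$. Whenever the inequality for some $i$ is tight on all of $Y$, increase $k_i$ by one. Throughout, $Y$ contains every feasible allocation that all agents weakly prefer to $p$. If the process ends with $k_i>m_i$ for all $i$, then $p$ is efficient. Otherwise, by convexity, some $q\in Y$ satisfies all remaining inequalities strictly and dominates $p$.

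\emph{Membership.}
Every fixed point of the map \eqref{eq:phi} with the complaints \eqref{eq:c1} and \eqref{eq:c2} gives a solution. The cones in Step~1 of the proof of Lemma~\ref{lem:key} are defined by inequalities of polynomial bit length, so they have generators of polynomial bit length \citep[Theorem~10.2]{Schr86}. We may therefore take $\kappa=2^{\mathrm{poly}}$, where $\mathrm{poly}$ denotes a polynomial in the input size, without computing the generators. Then $M$, $\varepsilon$, and $\theta_D$ have polynomial bit length.

Extend $\Phi$ by the same formula to the unit cube containing $X\times\Delta$. This creates no new fixed points. The map has Lipschitz constant $2^{\mathrm{poly}}$, and it can be evaluated exactly in polynomial time by convex quadratic programming \citep{KTK80}. For such maps, finding a rational point $z$ with $\|\Phi(z)-z\|_\infty\le\eta$, where $\eta$ is given in binary, is in PPAD \citep[Section~2]{EY10}.

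It remains to turn $z$ into an exact fixed point. Compute $z'=\Phi(z)$, and consider the following linear conditions on points $y=(p,\lambda)$ and $y'$ and on a vector of multipliers.
\begin{itemize}
\item The point $y$ lies in the cube and satisfies the weak inequalities that select, at $z$, one linear piece of each maximum, minimum, and absolute value in \eqref{eq:c1} and \eqref{eq:c2}. Thus $c(p)$ is linear in $y$.
\item The point $y'$ lies in $X\times\Delta$, and all inequalities describing $X\times\Delta$ that are tight at $z'$ are tight at $y'$.
\item The vector $(p+F_\lambda,\lambda+c(p))-y'$ is a non-negative combination of the outer normals of these tight inequalities.
\end{itemize}
By the optimality conditions for projections, every solution satisfies $y'=\Phi(y)$, and $(z,z')$ is part of a solution. Minimizing $\|y-y'\|_\infty$ under these conditions is a linear program whose size is polynomial in the original input, independently of $z$ and $\eta$. Its value is therefore either zero or larger than a bound $2^{-\mathrm{poly}}$ that is known in advance. Taking $\eta$ to be this bound forces the value to be zero, and an optimal solution is a fixed point of $\Phi$.
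\end{proof}

\end{document}
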